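\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\t{\otimes}
\def\ra{\rightarrow}
\def\s{\sigma}
\def\CC{{\cal C}}
\def\pCC{{}'{\cal C}}
\def\pQ{{}'Q}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gp{\mathfrak{p}}
\def\mI{\mathbb{I}}
\def\mA{\mathbb{A}}
\def\ass{{\rm ass}}
\def\Den{{\rm Den}}
\def\ad{{\rm ad}\,}
\def\gr{{\rm gr}\,}
\def\GK{{\rm GK}}
\def\bB{\overline{B}}
\def\bD{\overline{D}}

\begin{document}

\title{Artinian criteria for the classical left regular left quotient ring, automatic density and a conjecture of Bavula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\pQ_{l,cl}(R)$ be the left localization of a ring $R$ at all its left regular elements. Bavula's semisimplicity criterion for this ring is extended to a criterion for it to be left Artinian, in which the hard hypothesis, density, is tested on a subring only. Density is then shown to hold automatically for a Weyl subalgebra $A_n$, under a sharp cardinality bound. For instance, $\pQ_{l,cl}(R)$ exists and is left Artinian for every finitely generated complex algebra $R\supseteq A_n$ of Gelfand--Kirillov dimension less than $2n+1$. As an application we prove, for all $n$, Bavula's conjecture that $\pQ_{l,cl}(\mI_n)\simeq Q(A_n)$ for the algebra $\mI_n$ of polynomial integro-differential operators, and its analogue for the Jacobian algebras.

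$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries, proofs of Theorem \ref{Art} and Theorem \ref{SS}.
\item Automatic density for algebras that contain a Weyl algebra.
\item The rings $\pQ_{l,cl}(R\t B)$.
\item The classical left regular left quotient rings of the algebras $\mI_n$ and $\mA_n$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Rings are associative with $1$, subrings contain $1$, and modules are left modules unless we say otherwise.

{\bf Bavula's criterion}. An element $c$ of a ring $R$ is {\em left regular} if $rc=0$ implies $r=0$. Write $\pCC=\pCC_R$ for the set of these elements, and put
$$\ga=\ass_R(\pCC):=\{r\in R\,|\, cr=0 \mbox{ for some } c\in \pCC\}.$$
If $\pCC$ is a left Ore set, then $\pQ_{l,cl}(R):=\pCC^{-1}R$ is the {\em classical left regular left quotient ring} of $R$. When we say that this ring has some property, its existence is part of the assertion. The main theorem of \cite{Bav1} (Theorem 1.1 there) states that $\pQ_{l,cl}(R)$ is semisimple Artinian iff
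\begin{itemize}
\item[(B1)] $\ga$ is a semiprime ideal,
\item[(B2)] $R/\ga$ is a left Goldie ring, and
\item[(B3)] ({\em density}) every regular element of $R/\ga$ has a left multiple in the image of $\pCC$.
\end{itemize}
The other criteria of \cite{Bav1} for arbitrary rings (Theorems 3.1, 3.3, 3.4 and 3.5) also contain (B3). This condition is difficult to check. For the algebra $\mI_n$ of polynomial integro-differential operators it was checked in \cite{Bav1} for $n=1$, and the general case was stated as a conjecture. The sequel \cite{Bav2} settles the algebras of one-sided inverses and the first Jacobian algebra $\mA_1$. For $\mI_n$ and $\mA_n$ with $n\geq 2$ it gives criteria but does not decide them. We know of no later progress.

We improve the criterion in two steps. First, we extend it to left Artinian quotient rings and move the density condition to a subring. Then we prove that, when the subring is a Weyl algebra, the condition can be dropped.

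{\bf Criteria for the ring $\pQ_{l,cl}(R)$ to be left Artinian or semisimple}. Let $S$ be a multiplicative subset of a ring $D$; no Ore condition is assumed. A $D$-module is {\em $S$-torsion} if each of its elements is killed by an element of $S$. It is {\em $S$-Artinian} if, in every descending chain of its submodules, all but finitely many factors are $S$-torsion. For an ideal $\gb$ of $D$, let $\CC(\gb)$ be the set of elements that are regular modulo $\gb$. If $D/\gb$ is a semiprime left Goldie ring, the {\em rank} of a $D/\gb$-module $M$ is the length of $Q_{l,cl}(D/\gb)\t_{D/\gb}M$, where $Q_{l,cl}$ denotes the usual classical left quotient ring.

\begin{theorem}\label{Art}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $\pQ_{l,cl}(R)$ is a left Artinian ring.
\item The $R$-module $R$ is $\pCC$-Artinian.
\item There are a subring $D$ of $R$, ideals $\gb_1,\ldots,\gb_k$ of $D$ and $D$-submodules $R=R_0\supseteq R_1\supseteq\cdots\supseteq R_k$ such that, for $S:=D\cap\pCC$ and all $i=1,\ldots,k$,
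\begin{enumerate}
\item $D/\gb_i$ is a semiprime left Goldie ring and $R_{i-1}/R_i$ is a $D/\gb_i$-module of finite rank,
\item $R_k$ is $S$-torsion, and
\item $(Dc+\gb_i)\cap S\neq\emptyset$ for all $c\in\CC(\gb_i)$.
\end{enumerate}
\end{enumerate}
For any data as in statement 3, $S$ is a left denominator set of $R$, $\ass_R(S)=\ga$ and $\pQ_{l,cl}(R)\simeq S^{-1}R$. This ring is semisimple iff the ideal $\ga$ is semiprime.
\end{theorem}

The sufficiency of (B1)--(B3) is the special case $D=R$, $k=1$, $\gb_1=R_1=\ga$. In the semisimple case we obtain the next theorem. It does not assume that $\ga$ is an ideal, its statement 3 does not require $\ga$ to be computed, and density is tested at one prime at a time.

\begin{theorem}\label{SS}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $\pQ_{l,cl}(R)$ is a semisimple Artinian ring.
\item The $R$-module $R$ is $\pCC$-Artinian, and $rRr\not\subseteq\ga$ for all $r\in R\backslash\ga$.
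\item There are prime ideals $\gp_1,\ldots,\gp_k$ of $R$ such that $\gp_1\cap\cdots\cap\gp_k\subseteq\ga$, the rings $R/\gp_i$ are left Goldie, and $(Rc+\gp_i)\cap\pCC\neq\emptyset$ for all $i$ and all $c\in\CC(\gp_i)$.
\end{enumerate}
In statement 3, $\ga$ is the intersection of those $\gp_i$ that do not meet $\pCC$.
\end{theorem}

{\bf Automatic density}. For arbitrary rings, (B3) does not follow from (B1) and (B2); see the end of Section \ref{PRE}. Now let $K$ be a field of characteristic zero, $n\geq 1$, $A_n=K\langle x_1,\ldots,x_n,\der_1,\ldots,\der_n\rangle$ the Weyl algebra and $Q(A_n)$ its quotient division ring. For a $K$-algebra $R\supseteq A_n$, consider the condition
\begin{itemize}
\item[$(*)$] $R$ has a faithful right module that is generated over $A_n$ by fewer than $|K|$ elements.
\end{itemize}
It holds over any $K$ if some faithful right $R$-module is finitely generated over $A_n$. It also holds whenever $\dim_KR<|K|$. The next theorem is the central result of the paper.

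\begin{theorem}\label{Auto}
Let $R\supseteq A_n$ be a $K$-algebra that satisfies $(*)$.
\begin{enumerate}
\item Every nonzero left ideal of $A_n$ contains a left regular element of $R$.
\item Suppose that the left $A_n$-module $R$ has finite rank $\rho$. Then $\ga$ is its torsion submodule, and $\pQ_{l,cl}(R)$ is a left Artinian ring which contains $Q(A_n)$ and has left dimension $\rho$ over it. This ring is semisimple iff $\ga$ is semiprime. If $\rho=1$ then $\pQ_{l,cl}(R)\simeq Q(A_n)$.
\end{enumerate}
\end{theorem}

So, for these algebras, the set $\ga$ is always an ideal, and (B1) alone implies (B2) and (B3). Both statements of the theorem become false if `fewer than $|K|$' is replaced by `at most $|K|$'; see the end of Section \ref{AUT}. The hypotheses of the following corollary do not mention regular elements at all.

\begin{corollary}\label{GKcor}
Let $K$ be uncountable and let $R\supseteq A_n$ be a finitely generated $K$-algebra of Gelfand--Kirillov dimension $\GK(R)<2n+1$. Then $\pQ_{l,cl}(R)$ exists and is left Artinian. It is semisimple iff $\ga$ is semiprime.
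\end{corollary}

{\bf The algebras $\mI_n$ and $\mA_n$}. Let $P_n=K[x_1,\ldots,x_n]$ and $H_i=\der_ix_i$. The algebra $\mI_n$ is generated inside ${\rm End}_K(P_n)$ by $A_n$ and the integrations $\int_1,\ldots,\int_n$. The {\em Jacobian algebra} $\mA_n$ is generated by $A_n$ and $H_1^{-1},\ldots,H_n^{-1}$. Since $\int_i=x_iH_i^{-1}$, we have $A_n\subseteq\mI_n\subseteq\mA_n$. Let $Q'_{r,cl}$ be the right-handed version of $\pQ_{l,cl}$.

\begin{theorem}\label{Conj}
Let $K$ be any field of characteristic zero, $n\geq1$, and let $R$ be an algebra with $A_n\subseteq R\subseteq\mA_n$, for example $\mI_n$ or $\mA_n$. Then
\begin{enumerate}
\item $\pQ_{l,cl}(R)\simeq Q(A_n)\simeq Q'_{r,cl}(R)$.
\item If $B$ is a $K$-algebra and $\pQ_{l,cl}(B)$ is left Artinian, then so is $\pQ_{l,cl}(R\t B)$. If $\pQ_{l,cl}(B)$ is semisimple, then so is $\pQ_{l,cl}(R\t B)\simeq Q_{l,cl}(A_n\t\pQ_{l,cl}(B))$.
\end{enumerate}
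\end{theorem}

Statement 1 proves the conjecture of \cite{Bav1}. By contrast, the ring $Q_{l,cl}(\mI_n\t B)$ never exists, \cite[Lemma 4.8]{Bav1}.

{\bf Sources of the methods}. Theorem \ref{Art} is a one-sided counterpart of Small's Theorem \cite{Small}, and its proof adapts the reduced rank proof of that theorem, \cite{CGHL}. Relative descending chain conditions are studied in \cite{MT}, and semisimple quotient rings for general Gabriel filters in \cite{Zel}. Lemma \ref{dir} is a known normalization; see \cite[Proposition 3.2]{AMP}, where it is traced back to Stafford. For the same $y$ and $d$ as in that lemma, Albert, Moser and Philipp \cite{AMP} prove that $A_n=aA_n+y^daA_n$. We need a different property, the injectivity of the single element $(y-\lambda)^da$ on a given module, and we do not use their theorem. Lemma \ref{CK}.(1) is an algebraic form of uniqueness in the Cauchy--Kovalevskaya Theorem. Generic freeness is applied to an associated graded module as in Quillen's Lemma \cite{Qui}. The growth estimate in the proof of Corollary \ref{GKcor} follows Borho and Kraft \cite{BK}.

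\section{Preliminaries, proofs of Theorem \ref{Art} and Theorem \ref{SS}}\label{PRE}

In this section $R$ is an arbitrary ring.

{\bf Notation}:
\begin{itemize}
\item for $S\subseteq R$, $\ass_R(S)$ is the set of $r\in R$ with $sr=0$ for some $s\in S$;
\item $\Den_l(R,I)$ is the set of left denominator sets $S$ of $R$ with $\ass_R(S)=I$;
\item $\pQ=\pQ_{l,cl}(R)$, and $\s:R\ra\pQ$ is the canonical map, whose kernel is $\ga$;
\item $\t=\t_K$ and $(\ad z)(a)=za-az$.
\end{itemize}

We use Goldie's Theorem in the following form, \cite[Sections 2.3 and 3.1]{MR}.
\begin{itemize}
\item[(G)] Let $B$ be a subring of a semisimple (resp., simple) Artinian ring $\Lambda$. Suppose that each element of $\Lambda$ has the form $s^{-1}b$, where $s,b\in B$ and $s$ is a unit of $\Lambda$. Then $B$ is a semiprime (resp., prime) left Goldie ring, $\Lambda=Q_{l,cl}(B)$, and the left regular elements of $B$ are units of $\Lambda$.
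\end{itemize}
The last assertion holds because such elements stay left regular in $\Lambda$, and a left regular element of a left Artinian ring is a unit. Recall also that rank is additive on short exact sequences, and that a $D/\gb$-module has rank zero iff it is $\CC(\gb)$-torsion.

\begin{lemma}\label{ext}
Let $S$ be a multiplicative subset of a ring $D$.
\begin{enumerate}
\item An extension of $S$-Artinian modules is $S$-Artinian.
\item Suppose that $D/\gb$ is a semiprime left Goldie ring and $(Dc+\gb)\cap S\neq\emptyset$ for all $c\in\CC(\gb)$. Then every $D/\gb$-module of finite rank is $S$-Artinian.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Since $S$ is multiplicative, an extension of $S$-torsion modules is $S$-torsion. Let $N\subseteq M$ be modules with $N$ and $M/N$ both $S$-Artinian, and let $M_0\supseteq M_1\supseteq\cdots$ be submodules of $M$. Then $M_j/M_{j+1}$ is an extension of the modules $(M_j\cap N)/(M_{j+1}\cap N)$ and $(M_j+N)/(M_{j+1}+N)$. Both are $S$-torsion for large $j$.

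2. By additivity, almost all factors of a descending chain have rank zero. An element of such a factor is killed by some $c\in\CC(\gb)$, hence by $Dc+\gb$, hence by an element of $S$. $\Box$

\begin{proposition}\label{Ore}
Let $D$ be a subring of $R$ and $S\subseteq D\cap\pCC$ a multiplicative set. If the $D$-module $R$ is $S$-Artinian, then $S,\pCC\in\Den_l(R,\ga)$, and $S^{-1}R\simeq\pQ$ is a left Artinian ring.
\end{proposition}

{\it Proof}. (i) {\em $Sr\cap Rc\neq\emptyset$ for all $r\in R$ and $c\in\pCC$}: Right multiplication by $c^j$ is injective, so it induces a $D$-isomorphism $R/Rc\ra Rc^j/Rc^{j+1}$. The target is $S$-torsion for large $j$. Hence $R/Rc$ is $S$-torsion, which is the claim.

(ii) {\em $S,\pCC\in\Den_l(R,\ga)$}: By (i), both are left Ore sets. They consist of left regular elements, so they are left denominator sets. By (i) with $r=1$, for each $c\in\pCC$ there is $r_c\in R$ with $r_cc\in S$. Hence $\ass_R(S)=\ga$.

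(iii) {\em $S^{-1}R\simeq\pQ$}: The natural homomorphism is injective by (ii). It is surjective since $c^{-1}=(r_cc)^{-1}r_c$.

(iv) {\em $\pQ$ is left Artinian}: Let $L_0\supseteq L_1\supseteq\cdots$ be left ideals of $\pQ$. The $D$-module $\s^{-1}(L_j)/\s^{-1}(L_{j+1})$ embeds in $L_j/L_{j+1}$, on which the elements of $S$ act bijectively. For large $j$ it is $S$-torsion, hence zero. Every left ideal $L$ of $\pQ$ is generated by $\s(\s^{-1}(L))$, so the chain stabilizes. $\Box$

\medskip

{\bf Proof of Theorem \ref{Art}}. $(3\Rightarrow2)$ By (a), (c) and Lemma \ref{ext}.(2), the $D$-modules $R_{i-1}/R_i$ are $S$-Artinian. By (b), so is $R_k$. By Lemma \ref{ext}.(1), $R$ is an $S$-Artinian $D$-module. Left ideals of $R$ are $D$-submodules and $S\subseteq\pCC$, so statement 2 follows. Proposition \ref{Ore} also gives the assertions about $S$.

$(2\Rightarrow1)$ Apply Proposition \ref{Ore} with $D=R$ and $S=\pCC$.

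$(1\Rightarrow3)$ Choose a composition series $\pQ=L_0\supset\cdots\supset L_k=0$ of left ideals. Let $\mathfrak{m}_i$ be the annihilator of $L_{i-1}/L_i$, so that $\Lambda_i:=\pQ/\mathfrak{m}_i$ is a simple Artinian ring. Put
$$D=R,\qquad R_i=\s^{-1}(L_i),\qquad \gb_i=\s^{-1}(\mathfrak{m}_i).$$
Every element of $\Lambda_i$ is the image of a fraction $s^{-1}r$ with $s\in\pCC$. By (G), $R/\gb_i$ is a prime left Goldie ring with quotient ring $\Lambda_i$. The module $R_{i-1}/R_i$ embeds in the simple $\Lambda_i$-module $L_{i-1}/L_i$, so its rank is at most 1. This proves (a), and (b) holds since $R_k=\ga$. If $c\in\CC(\gb_i)$, then $c^{-1}=s^{-1}r$ in $\Lambda_i$ for some $s\in\pCC$ and $r\in R$. So $s\in Rc+\gb_i$, which proves (c).

Finally, let $\pQ$ be left Artinian with radical $J$. If $J=0$, then $\ga$ is semiprime by (G). Conversely, let $\ga$ be semiprime. A power of the ideal $\s^{-1}(J)$ lies in $\ga$, so $\s^{-1}(J)=\ga$ and $J=0$. $\Box$

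\medskip

{\bf Proof of Theorem \ref{SS}}. $(1\Leftrightarrow2)$ By Theorem \ref{Art}, under either statement $\pQ$ is left Artinian and $\ga$ is an ideal. The condition on $rRr$ then says that $\ga$ is semiprime. Apply the last sentence of Theorem \ref{Art}.

$(1\Rightarrow3)$ Take for $\gp_i$ the prime ideals $\gb_i$ constructed above. The intersection of the $\mathfrak{m}_i$ is nilpotent, hence zero. So $\bigcap\gp_i=\ga$.

$(3\Rightarrow1)$ Put $D=R$, $\gb_i=\gp_i$ and $R_i=\gp_1\cap\cdots\cap\gp_i$. Since $R_{i-1}/R_i$ embeds in $R/\gp_i$, statement 3 of Theorem \ref{Art} holds. So $\pQ$ is left Artinian and $\pCC$ is a left Ore set. Therefore
$$T_i:=\{r\in R\,|\,sr\in\gp_i\mbox{ for some }s\in\pCC\}$$
is an ideal that contains $\gp_i$ and $\ga$. Finitely many elements of $\pCC$ have a common left multiple in $\pCC$. So, for $r\in\bigcap T_i$, there is $s\in\pCC$ with $sr\in\bigcap\gp_i\subseteq\ga$, and then $r\in\ga$. Thus $\ga=\bigcap T_i$.

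If $\gp_i$ meets $\pCC$, then $T_i=R$. Conversely, suppose that $T_i\neq\gp_i$. A nonzero ideal of a prime left Goldie ring contains a regular element, so there is $c\in T_i\cap\CC(\gp_i)$. Then $sc\in\gp_i$ for some $s\in\pCC$, whence $s\in\gp_i$. So $\ga$ is the intersection of the $\gp_i$ that do not meet $\pCC$. In particular $\ga$ is semiprime, and $\pQ$ is semisimple by Theorem \ref{Art}. $\Box$

\medskip

{\it Example} ((B1) and (B2) do not imply (B3)). Let $R=K[t]\oplus K$ with the product $(g,\mu)(f,\nu)=(gf,\,g(0)\nu+\mu f(1))$. The element $(f,\nu)$ is left regular iff $f(1)\neq0$. In particular $(t,0)\in\pCC$, and it follows that $\ga=0\oplus K$ and $R/\ga=K[t]$. No multiple of $t-1$ lies in the image of $\pCC$.

\section{Automatic density for algebras that contain a Weyl algebra}\label{AUT}

This section contains the proofs of Theorem \ref{Auto} and Corollary \ref{GKcor}. We allow coefficients in a second algebra, as this will be needed in Section \ref{TEN}.

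Let $W$ be the span of the $x_i$ and $\der_i$. The commutator is a symplectic form on $W$. Any nonzero $y\in W$ belongs to a symplectic basis, so an automorphism of $A_n$ sends $y$ to $x_1$. In particular, $\ad y$ is surjective on $A_n$. For a $K$-algebra $\Delta$, the {\em degree} on $A_n\t\Delta$ is the total degree in the $x_i$ and $\der_i$.

\begin{lemma}\label{dir}
Let $0\neq a\in A_n\t\Delta$ have degree $d$. For all $y$ in a nonempty Zariski open subset of $W\backslash\{0\}$, the element $(\ad y)^d(a)$ is a nonzero element of $1\t\Delta$.
\end{lemma}

{\it Proof}. The associated graded algebra consists of the $\Delta$-valued polynomial functions on $W^*$. The derivation $\ad y$ lowers the degree, and it induces differentiation along $[y,\cdot\,]\in W^*$. So $(\ad y)^d(a)$ is $d!$ times the value at $[y,\cdot\,]$ of the leading form of $a$. The map $y\mapsto[y,\cdot\,]$ is an isomorphism $W\ra W^*$ and $K$ is infinite, so the lemma follows. $\Box$

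\begin{lemma}\label{CK}
Let $E$ be a $K$-algebra, $M$ a right $E$-module, $z,a\in E$ and $d\geq0$. Suppose that $u:=(\ad z)^d(a)$ commutes with $z$ and acts injectively on $M$ and on $M/Mz$. Let $v\in M$ satisfy $va=0$.
\begin{enumerate}
\item If $z$ acts injectively on $M$ and $v\in Mz^d$, then $v\in\bigcap_{m\geq0}Mz^m$.
\item If $v$ is killed by a nonzero polynomial in $z$, then $v=0$.
\end{enumerate}
\end{lemma}

{\it Proof}. Put $a_j=(\ad z)^j(a)$, so that $a_d=u$ and $a_j=0$ for $j>d$. Left and right multiplication by $z$ commute, and their difference is $\ad z$. Hence, for $m\geq d$ and any polynomial $g$ over $K$,
\begin{equation}\label{Tay}
z^ma=\sum_{j=0}^d\binom{m}{j}a_jz^{m-j},\qquad a\,g(z)=\sum_{j=0}^d\frac{(-1)^j}{j!}\,g^{(j)}(z)\,a_j.
\end{equation}

1. Suppose that $v=wz^m$ with $m\geq d$. By the first formula,
$$0=wz^ma=\Big(\binom{m}{d}wu+w'z\Big)z^{m-d}\quad\mbox{for some }w'\in M.$$
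Since $z$ acts injectively and $\binom{m}{d}\neq0$ in $K$, we get $wu\in Mz$. Hence $w\in Mz$ and $v\in Mz^{m+1}$. Induction on $m$ finishes the proof.

2. Suppose that $v\neq0$, and let $f$ be a nonzero polynomial of least degree with $vf(z)=0$. Write $f=p^eh$, where $p$ is irreducible, $e\geq1$ and $p\nmid h$. Put $g=p^{e+d-1}h^{d+1}$. For $j<d$, $f$ divides $g^{(j)}$. As the characteristic is zero, the multiplicity of $p$ in $g^{(d)}$ is exactly $e-1$, so $vg^{(d)}(z)\neq0$. By the second formula in (\ref{Tay}),
$$0=va\,g(z)=\frac{(-1)^d}{d!}\,v\,g^{(d)}(z)\,u\neq0,$$
a contradiction. $\Box$

\begin{lemma}\label{gen}
Let $M$ be a finitely generated right $A_n$-module and $0\neq y\in W$. For all but finitely many $\lambda\in K$, the element $z=y-\lambda$ acts injectively on $M$, and every element of $\bigcap_mMz^m$ is killed by a nonzero polynomial in $z$.
\end{lemma}

{\it Proof}. We may assume that $y=x_1$. Let $F_j$ be the space of operators of order $\leq j$, and let $M_j$ be the sum of the spaces $vF_j$, where $v$ runs through a finite generating set of $M$. Put $M_{-1}=0$. The $M_j$ are $K[y]$-submodules. The module $\gr M=\bigoplus_jM_j/M_{j-1}$ is finitely generated over $\gr A_n$, which is a finitely generated commutative $K[y]$-algebra.

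By Grothendieck's generic freeness lemma, \cite[Theorem 14.4]{Eis}, there is $0\neq f\in K[y]$ such that $(\gr M)_f$ is free over $Z:=K[y]_f$. The direct summands $(M_j/M_{j-1})_f$ are then projective, hence free, since $Z$ is a principal ideal domain. So the filtration of $M_f:=M\t_{K[y]}Z$ splits, and $M_f$ is a free $Z$-module.

Let $f(\lambda)\neq0$. Then $z$ is a nonzero non-unit of $Z$, so it acts injectively on $M_f$ and $\bigcap_mM_fz^m=0$. Therefore both the kernel of $z$ on $M$ and the space $\bigcap_mMz^m$ lie in the kernel of $M\ra M_f$. Each element of that kernel is killed by a power of $f$. This proves the second assertion. The first follows since $z$ and $f$ are coprime. $\Box$

\medskip

The next proposition produces the left regular elements we need.

\begin{proposition}\label{key}
Let $R\supseteq A_n$ satisfy $(*)$ and let $0\neq y\in W$. There is $\lambda\in K$ with the following property. If $B$ is a $K$-algebra, $a\in A_n\t B$ and $(\ad y)^d(a)=1\t s$ with $s\in\pCC_B$, then $(y-\lambda)^da$ is a left regular element of $R\t B$.
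\end{proposition}

{\it Proof}. Let $V$ be a module as in $(*)$. Fix a set of $A_n$-generators of $V$ of cardinality less than $|K|$. The infinite field $K$ has larger cardinality than the set of finite subsets of this set. So $V$ is the union of fewer than $|K|$ finitely generated $A_n$-submodules $M$. Each $M$ excludes finitely many scalars in Lemma \ref{gen}, so some $\lambda\in K$ is suitable for all of them. Put $z=y-\lambda$, and note that $\ad z=\ad y$.

Fix one such $M$. As a $K[z]$-module, $M\t B$ is a direct sum of copies of $M$, so it satisfies both conclusions of Lemma \ref{gen}. As right $B$-modules, $M\t B$ and $(M/Mz)\t B$ are free, so $1\t s$ acts injectively on them. Thus Lemma \ref{CK} applies to the $A_n\t B$-module $M\t B$.

Suppose that $w\in M\t B$ and $wz^da=0$. By Lemma \ref{CK}.(1), $v:=wz^d$ lies in $\bigcap_m(M\t B)z^m$, so it is killed by a nonzero polynomial in $z$. By Lemma \ref{CK}.(2), $v=0$, and so $w=0$.

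Therefore $z^da$ acts injectively on $V\t B$, which is a faithful right $R\t B$-module. If $r\in R\t B$ and $rz^da=0$, then $(V\t B)r=0$, and so $r=0$. $\Box$

\medskip

{\bf Proof of Theorem \ref{Auto}}. 1. Let $0\neq a\in A_n$. By Lemma \ref{dir} and Proposition \ref{key} with $B=K$, some element $(y-\lambda)^da\in A_na$ is left regular in $R$.

2. Take $D=A_n$, $k=1$, $\gb_1=0$ and $R_1=0$ in Theorem \ref{Art}.(3). Condition (a) is our hypothesis, (b) is trivial, and (c) is statement 1. So $\pQ\simeq S^{-1}R$ is left Artinian, where $S=A_n\cap\pCC$. It is semisimple iff $\ga$ is semiprime, and $\ga=\ass_R(S)$. By statement 1, $\ass_R(S)$ is the torsion submodule of the $A_n$-module $R$.

By statement 1 again, each nonzero element of $A_n$ has a left inverse in the left Artinian ring $\pQ$, so it is a unit there. Hence $Q(A_n)$ embeds in $\pQ$. Consider the $Q(A_n)$-linear map
$$Q(A_n)\t_{A_n}R\ra\pQ,\qquad q\t r\mapsto q\s(r).$$
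It is surjective since $\pQ\simeq S^{-1}R$. It is injective since every element of the source has the form $a^{-1}\t r$, and $\ker\s$ is the torsion submodule. So the left dimension of $\pQ$ is $\rho$. If $\rho=1$, then $\pQ=Q(A_n)$. $\Box$

\medskip

{\bf Proof of Corollary \ref{GKcor}}. The algebra $R$ has countable dimension, so $(*)$ holds. It suffices to show that $R$ has finite rank over $A_n$. Let $U\supseteq K+W$ be a finite dimensional generating subspace of $R$, and put $N_j=A_nU^j$. The $A_n$-module $N_{j+1}/N_j$ is a sum of homomorphic images of $N_j/N_{j-1}$, the homomorphisms being right multiplications by elements of $U$. So if one factor $N_j/N_{j-1}$ is torsion, all later ones are too. In that case $R$ has the same rank as the finitely generated module $N_j$.

Otherwise, for each $j\geq1$ choose $u_j\in U^j$ whose image in $N_j/N_{j-1}$ is not torsion. The $u_j$ are left linearly independent over $A_n$. The space $U^j$ contains all elements of $A_n$ of degree $\leq j$, so $\dim U^{2j}\geq j\binom{j+2n}{2n}$. This gives $\GK(R)\geq2n+1$, a contradiction. $\Box$

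\medskip

{\it Example} (the bound in $(*)$ is sharp for every $K$). Let $V=\bigoplus_{a\in A_n\backslash K}A_n/aA_n$, and let $R=A_n\oplus M$ be the square-zero extension of $A_n$ by the bimodule $M=P_n\t V$. The left $A_n$-module $M$ is torsion, so $R$ has rank 1. The faithful right module $R$ has dimension $|K|$. An element $(a,m)$ with $a\notin K$ kills a nonzero element of $P_n\t(A_n/aA_n)$ from the right. It is nilpotent if $a=0$, and a unit if $a\in K\backslash\{0\}$. So $\pCC$ is the group of units of $R$, and no proper left ideal of $A_n$ meets it. Also $\pQ=R$, which is not left Artinian.

\section{The rings $\pQ_{l,cl}(R\t B)$}\label{TEN}

Here Theorem \ref{Auto} is extended to tensor products. No restriction is placed on the size of $B$.

\begin{theorem}\label{Ten}
Let $R\supseteq A_n$ satisfy $(*)$ and have finite rank $\rho$ as a left $A_n$-module. Let $B$ be a $K$-algebra such that $Q_B:=\pQ_{l,cl}(B)$ is left Artinian.
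\begin{enumerate}
\item $\pQ_{l,cl}(R\t B)$ is a left Artinian ring.
\item If $\rho=1$ and $Q_B$ is semisimple, then $\pQ_{l,cl}(R\t B)\simeq Q_{l,cl}(A_n\t Q_B)$ is semisimple.
\end{enumerate}
\end{theorem}

{\it Proof}. Put $T=\pCC_B$ and $\ga_B=\ass_B(T)$.

1. Apply to $B$ the construction in the proof of Theorem \ref{Art}, $(1\Rightarrow3)$. It gives left ideals $B=B_0\supseteq\cdots\supseteq B_k=\ga_B$, prime ideals $\gp_i$, and simple Artinian rings $\Lambda_i\supseteq B/\gp_i$ whose elements are left fractions with denominators from $T$. We check statement 3 of Theorem \ref{Art} for the ring $R\t B$, the subring $D=A_n\t B$, the ideals $\gb_i=A_n\t\gp_i$ and the chain $R\t B_i$. As there, $S=D\cap\pCC_{R\t B}$.

(i) {\em $R\t B_k$ is $S$-torsion}: Since $R\t B$ is a free right $B$-module, $1\t T\subseteq S$. Finitely many elements of $\ga_B$ are killed by a single element of $T$.

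Now fix $i$. Write $\bB=B/\gp_i$, $\bD=A_n\t\bB$ and $\Lambda_i=M_m(\Delta)$, where $\Delta$ is a division algebra. The ring $E=A_n\t\Delta$ is a Noetherian domain, as its associated graded ring is a polynomial ring over $\Delta$. Let $Q(E)$ be its quotient division ring. Then $\bD\subseteq M_m(E)\subseteq M_m(Q(E))$, and we identify $E$ with the scalar matrices.

(ii) {\em $\bD$ is a prime left Goldie ring with quotient ring $M_m(Q(E))$}: Each element of $M_m(Q(E))$ equals $b^{-1}X$ with $0\neq b\in E$ and $X\in M_m(E)$. There is $s\in T$ with $sb,sX\in\bD$, and $b^{-1}X=(sb)^{-1}(sX)$. Apply (G).

(iii) {\em $R\t N$ has finite rank over $\bD$, where $N=B_{i-1}/B_i$}: Choose a finitely generated $A_n$-submodule $F\subseteq R$ and a finitely generated $\bB$-submodule $N'\subseteq N$ such that $R/F$ and $N/N'$ have rank zero. Nonzero elements of $A_n$ and regular elements of $\bB$ are units of $M_m(Q(E))$. So the $\bD$-modules $(R/F)\t N$ and $F\t(N/N')$ have rank zero. Hence $R\t N$ has the same rank as the finitely generated module $F\t N'$.

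(iv) {\em $(Dc+\gb_i)\cap S\neq\emptyset$ for $c\in\CC(\gb_i)$}: Let $\overline{c}$ be the image of $c$ in $\bD$. Write $\overline{c}^{-1}=b^{-1}X$ as in (ii), so that $b=X\overline{c}$. By Lemma \ref{dir}, $(\ad y)^d(b)$ is a nonzero element of $\Delta$ for some $d$ and some $0\neq y\in W$. Multiplying $b$ and $X$ on the left by its inverse, we may assume that it equals 1. Choose $s\in T$ with $sX\in\bD$. Then $sb\in\bD\overline{c}$, and $(\ad y)^d(sb)$ is the image of $1\t s$.

Lift $sb$ to $a\in Dc$, so that $(\ad y)^d(a)\in1\t s+\gb_i$. The map $\ad y$ is surjective on $\gb_i=A_n\t\gp_i$. So, after adding to $a$ an element of $\gb_i$, we have $(\ad y)^d(a)=1\t s$. By Proposition \ref{key}, $(y-\lambda)^da\in(Dc+\gb_i)\cap S$ for some $\lambda$.

Statement 1 follows from (i)--(iv).

2. The ring $\Omega=Q_{l,cl}(A_n\t Q_B)$ is a finite product of rings of the form $M_m(Q(E))$, so it is semisimple. Nonzero elements of $A_n$ are units of $\Omega$. Since every element of $Q(A_n)\t Q_B$ has the form $(a^{-1}\t1)\xi$ with $a\in A_n$ and $\xi\in A_n\t Q_B$, this ring embeds in $\Omega$. Put $\ga_R=\ass_R(\pCC_R)$. By Theorem \ref{Auto} we obtain a homomorphism
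$$\varphi:R\t B\ra Q(A_n)\t Q_B\subseteq\Omega,\qquad\ker\varphi=\ga_R\t B+R\t\ga_B.$$
Clearing denominators as in (ii) shows that (G) applies to the subring $\varphi(R\t B)$ of $\Omega$.

Each element of $\ker\varphi$ is killed on the left by some $s=s_1\t s_2$ with $s_1\in A_n\cap\pCC_R$ and $s_2\in T$. Such an $s$ is left regular in $R\t B$, and $\varphi(s)$ is a unit. Let $c\in\pCC_{R\t B}$ and $\varphi(r)\varphi(c)=0$. Then $src=0$ for such an $s$, so $sr=0$ and $\varphi(r)=0$. By (G), $\varphi(c)$ is a unit of $\Omega$.

So $\varphi$ extends to a homomorphism $\pQ_{l,cl}(R\t B)\ra\Omega$. It is injective because $\ker\varphi\subseteq\ass_{R\t B}(\pCC_{R\t B})$. Its image $\Omega'$ is left Artinian by statement 1. An element of $\Omega'$ that is a unit of $\Omega$ is left regular in $\Omega'$, hence a unit of $\Omega'$. As $\Omega$ consists of left fractions of elements of $\varphi(R\t B)$, we get $\Omega'=\Omega$. $\Box$

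\section{The classical left regular left quotient rings of the algebras $\mI_n$ and $\mA_n$}

In this section we prove Theorem \ref{Conj} and exhibit explicit left regular elements.

For $\alpha\in\mathbb{N}^n$, let $\phi_\alpha$ be the linear form on $P_n$ that takes the coefficient of $x^\alpha$, and let $P_n'$ be the span of these forms. The dual of $P_n$ is a right $\mA_n$-module by the rule $(\phi r)(p)=\phi(rp)$. With $e_i$ the standard basis vectors,
\begin{equation}\label{act}
\phi_\alpha\der_i=(\alpha_i+1)\phi_{\alpha+e_i},\qquad\phi_\alpha x_i=\phi_{\alpha-e_i},\qquad\phi_\alpha H_i^{-1}=(\alpha_i+1)^{-1}\phi_\alpha,
\end{equation}
where $\phi_{\alpha-e_i}=0$ if $\alpha_i=0$.

\begin{lemma}\label{Jac}
\begin{enumerate}
\item $P_n'$ is a faithful right $\mA_n$-module and $P_n$ is a faithful left $\mA_n$-module. Both are cyclic over $A_n$.
\item $\mA_n/A_n$ is torsion as a left and as a right $A_n$-module.
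\end{enumerate}
\end{lemma}

{\it Proof}. 1. The assertion about $P_n$ is clear. By (\ref{act}), $P_n'$ is an $\mA_n$-submodule of the dual and $P_n'=\phi_0A_n$. It is faithful since the $\phi_\alpha$ separate the elements of $P_n$.

2. Let $L$ be the set of $r\in\mA_n$ such that $ar\in A_n$ for some $0\neq a\in A_n$. Since $A_n$ is an Ore domain, $L$ is a left $A_n$-submodule. The identity $(aH_i)(H_i^{-1}r)=ar$ shows that $H_i^{-1}L\subseteq L$. So $L$ is a left ideal of $\mA_n$ that contains 1, that is, $L=\mA_n$. The argument on the right is symmetric. $\Box$

\medskip

{\bf Proof of Theorem \ref{Conj}}. By Lemma \ref{Jac}, $R$ satisfies $(*)$ and has rank 1 as a left $A_n$-module. Theorem \ref{Auto} gives $\pQ_{l,cl}(R)\simeq Q(A_n)$, and Theorem \ref{Ten} gives statement 2. Since $A_n^{op}\simeq A_n$, Lemma \ref{Jac} shows that the opposite algebra $R^{op}$ satisfies the same hypotheses. Hence $Q'_{r,cl}(R)\simeq Q(A_n)$. $\Box$

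\medskip

For these algebras the scalar $\lambda$ and generic freeness can be avoided.

\begin{proposition}\label{expl}
Let $0\neq a\in A_n$ have degree $d$. For all $y$ in a nonempty Zariski open subset of $W$, the element $y^da$ is left regular in $\mA_n$, and hence in $\mI_n$.
\end{proposition}

{\it Proof}. Take $y=\sum_i(\xi_ix_i+\eta_i\der_i)$ as in Lemma \ref{dir}, with not all $\eta_i$ equal to zero. Identify $P_n'$ with $K[\der_1,\ldots,\der_n]$ by $\phi_0\der^\alpha\mapsto\der^\alpha$. By (\ref{act}), $y$ acts as multiplication by $\sum_i\eta_i\der_i$ plus an operator that lowers the degree. So $y$ raises the degree of every nonzero element by one. Hence it acts injectively and $\bigcap_mP_n'y^m=0$. By Lemma \ref{CK}.(1), $y^da$ acts injectively on the faithful module $P_n'$. $\Box$

\medskip

{\it Remark}. The proof for $n=1$ in \cite{Bav1} multiplies $a$ by a power of $\der$ and uses the fact that the kernel of $a$ on $P_1'$ is finite dimensional. For $n=2$, the element $a=H_1-H_2$ kills every $\phi_{(j,j)}$, so no product $\der^\alpha a$ acts injectively on $P_2'$. Proposition \ref{expl} overcomes this by replacing the coordinate directions with a generic one.

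\end{document}
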